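\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\begin{center}
{\bf Transformation Operators and Completeness of the Darboux Transformation\\
for the Non-stationary Schr\"odinger Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small On a finite time interval the Schr\"odinger equation with a decaying potential of any size, in any dimension, is reduced to the free equation by a triangular operator. This gives a Lax representation and shows that the evolution operator at the final time determines the potential. In one dimension we describe exactly the potentials obtained from zero by smooth Hilbert--Schmidt superpositions of Darboux transformations, and we prove that nonsingular rational solvable potentials are dense among all smooth real potentials.}

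\section{Introduction.}

The non-stationary Schr\"odinger equation with a real potential,
\begin{equation}\label{se}
i\Psi_t=-\Delta\Psi+W(x,t)\Psi,\qquad x\in\R^d
\end{equation}
($\hbar=1$, $m=1/2$), describes a particle in a varying field. For $d=1$ it is also the linear problem of the Kadomtsev--Petviashvili~I equation. In both roles one wants to obtain its solutions from free ones, and to know for which $W$ this can be done.

Two kinds of methods are available. The first is the Darboux transformation (DT). A first order DT preserves reality only for potentials that a point transformation makes stationary [2]. The binary DT [3,4] has no such restriction and gives large families, among them the rational multi-lump potentials [5]. We know of no description of the set of time-dependent potentials that it reaches; for limits of such families in the stationary case see [6,7].

The second is dressing by a triangular integral operator [8]. Manakov [9] applied it to \eqref{se} with $d=1$, and Zhou [10] gave a rigorous scattering theory based on triangular factorization. A triangular operator requires Jost solutions holomorphic in a half-plane. These are guaranteed by the smallness condition $\iint|\hat W(\xi,t)|\,d\xi\,dt<\sqrt{2\pi}$ (see [10] and the recent work [11]), while large potentials can produce poles [5,12]. For parabolic equations with coefficients analytic in $t$ there are also the local operators of Colton [13].

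Our starting point is the paper of Gutshabash [1]. It notes the lack of a regular procedure for general potentials and for higher dimensions, and proposes a Lax pair and a DT for an arbitrary potential on the line. That construction is formal. The matrices of the pair are built from a solution that must already be known, and the DT yields one wave function of a new potential which cannot be prescribed.

We use the fact that, on a finite time interval, the equation may be changed freely outside the interval. It turns out that finitely many sources placed there remove all the poles. This leads to four results.

\begin{enumerate}
\item In every dimension, every real $W\in C([0,b];H^\sigma(\R^d))$, $\sigma>d/2$, has a triangular transformation operator, and hence a Lax representation. No smallness, analyticity or genericity is assumed.
\item In this class the evolution operator from $t=0$ to $t=b$ determines $W$.
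\item For $d=1$, every smooth decaying potential with zero spatial mean is an infinite Darboux dressing of $W=0$, and so is its whole evolution operator. Theorem 3 gives the exact class.
\item Every smooth real function on the $(x,t)$ plane is a locally uniform limit, with all derivatives, of nonsingular rational potentials obtained by the DT.
\end{enumerate}

The problem in item 2 was posed by Caro and Ruiz [14], who solved it for $d\ge2$ and super-exponentially decaying potentials. For stationary potentials the decay was relaxed in [15]. These works admit rougher potentials than ours. For $d\ge2$ and short-range potentials there is also the high-velocity method [16] (see also [17]), which recovers the integrals of $W(\cdot,t)$ over lines and so cannot determine $W$ when $d=1$. Our result needs no rate of decay beyond membership in $H^\sigma$, and it includes the formally determined case $d=1$.

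Items 1 and 2 are proved in Section 2, and items 3 and 4 in Section 3.

\section{Lax Representation and Evolution Operator.}

Let $J=[0,b]$ and let $W\in C(J;H^\sigma(\R^d))$, $\sigma>d/2$, be real. Let $U(t)$ be the unitary evolution operator of \eqref{se} with $U(0)=I$, and let $U_0(t)=e^{it\Delta}$. We write $x=(x_1,x')$ and $U'(t)=e^{it\Delta_{x'}}$. For $d=1$ the space $L^2(\R^{d-1})$ is $\mathbb C$ and $U'=1$. A hat denotes the unitary Fourier transform in $x_1$, and $P_\pm$ are the projections onto positive and negative frequencies in $x_1$.

A bounded operator on $L^2(\R^d)$ is {\em triangular} if, for every $a$, it preserves the functions supported in $x_1\ge a$. Equivalently, its distribution kernel is supported in $x_1\ge y_1$. A compact triangular operator is called a {\em Volterra operator}. Such an operator $K$ has spectrum $\{0\}$ [18]. Hence the operators $I+K$ form a group, and the only unitary element of this group is $I$.

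We look for a {\em transformation operator}, that is, a family $T(t)=I+K(t)$ with Volterra $K(t)$ such that
\begin{equation}\label{int}
U(t)T(0)=T(t)U_0(t),\qquad t\in J.
\end{equation}

\paragraph{The Green operator.}
Put $t_+=-1$, $t_-=b+1$, $J'=(t_+,t_-)$ and $Z=L^2(\R^d\times J')$. Extend $W$ within its class so that its support in time is a compact subset of $J'$. For ${\rm Im}\,k\le0$ we use the Green operator of [9,10]:
\begin{equation}\label{g}
\widehat{g(k)h}(\xi,t)=-i\int_{t_\pm}^t e^{-i\omega_\xi(t-s)}U'(t-s)\hat h(\xi,s)\,ds\quad(\pm\xi>0),
\qquad \omega_\xi=\xi^2+2k\xi .
\end{equation}
The exponential has modulus at most one. So $g(k)$ is bounded from $Z$ to $C(\overline{J'};L^2)$ uniformly in $k$, and
$$(i\partial_t+\Delta+2ik\partial_1)\,g(k)h=h .$$

Let $\cD$ be the closed lower half-plane together with $\infty$; it is conformally a closed disc. Let $\cO$ be the class of operator functions that are bounded and strongly continuous on $\cD$ and holomorphic inside. It is closed under products and uniform limits. As an operator on $Z$, $g$ belongs to $\cO$ with $g(\infty)=0$. For the last point, integrate by parts in $s$ when $\hat h$ is smooth and compactly supported in $\xi\neq0$.

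We need the following form of local smoothing. If $\gamma$ is continuous on $\R^n\times\overline{J'}$ and vanishes at infinity, then
\begin{equation}\label{sm}
\Gamma_\gamma:\ \varphi\mapsto\gamma\,e^{it\Delta}\varphi\quad\text{is compact from }L^2(\R^n)\text{ to }L^2(\R^n\times J').
\end{equation}
Indeed, we may assume that $\gamma$ has compact support. The kernel of $\Gamma_\gamma\Gamma_\gamma^*$ is $\gamma(t)e^{i(t-s)\Delta}\bar\gamma(s)$. Its part with $|t-s|>\varepsilon$ is Hilbert--Schmidt, and the rest has norm $O(\varepsilon)$.

Split the operator of multiplication by $W$ as $W_e+W_o$, where
$$W_e=P_+WP_++P_-WP_-,\qquad W_o=P_+WP_-+P_-WP_+ .$$
We claim that
\begin{equation}\label{S}
S(k)=g(k)W_o\,g(k)\quad\text{is compact and norm continuous on }\cD .
\end{equation}
By uniform approximation it suffices to take $W=\alpha(x_1)\beta(t)\gamma_1(x')\gamma_2(x')$ with real factors in $C_c^\infty$. In the variables $(\xi,t;\eta,s)$, $S(k)$ then has the kernel
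$$(2\pi)^{-1/2}\,\hat\alpha(\xi-\eta)\,1_{\xi\eta<0}\;U'(t)\,\Gamma_{\gamma_1}^*\,a_k\,\Gamma_{\gamma_2}\,U'(-s),$$
whose values are compact operators on $L^2(\R^{d-1})$. Here $a_k$ is multiplication by the function $\beta(r)e^{-i\omega_\xi(t-r)-i\omega_\eta(r-s)}$ of the time $r$, restricted to $r<\min(t,s)$ if $\xi>0$ and to $r>\max(t,s)$ if $\xi<0$.

We have $|a_k|\le|\beta|$, and $a_k$ is continuous in finite $k$. As $k\to\infty$, the difference $\omega_\xi-\omega_\eta=(\xi-\eta)(\xi+\eta+2k)$ tends to infinity, so integration by parts gives $a_k\to0$ weakly. By compactness $\|\Gamma_{\gamma_1}^*a_k\Gamma_{\gamma_2}\|\to0$. Finally, $\hat\alpha(\xi-\eta)1_{\xi\eta<0}\in L^2(\R^2)$. A square integrable kernel with compact values defines a compact operator, whose norm is at most the $L^2$ norm of the kernel. Dominated convergence now proves \eqref{S}.

\paragraph{Removal of the poles.}
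The poles of the Jost solution occur where $I-Wg(k)$ is not invertible. We shall construct $R\in\cO$ and a finite-dimensional space $E\subset C_c^\infty(\R^d\times(J'\setminus J))$ such that
\begin{equation}\label{R}
(I-Wg(k))R(k)h-h\in E\qquad\text{for all }h\in Z,\ k\in\cD .
\end{equation}
Thus $R(k)$ is a right inverse as far as times in $J$ are concerned.

{\em Step 1: inversion up to finite rank.} The operators $W_eg$ and $gW_e$ commute with $P_\pm$. On $P_+Z$ they integrate forward in time, and on $P_-Z$ backward. Their $n$th powers therefore have norm at most $c^n/n!$, so $(I-W_eg)^{-1}$ and $(I-gW_e)^{-1}$ belong to $\cO$. Put
$$G=g(I-W_eg)^{-1}=(I-gW_e)^{-1}g,\qquad
\mathcal C=(W_oG)^2=W_o(I-gW_e)^{-1}S\,(I-W_eg)^{-1}.$$
Since $I-Wg=(I-W_oG)(I-W_eg)$, we have
\begin{gather}
(I-Wg)B_0=I-\mathcal C,\qquad B_0=(I-W_eg)^{-1}(I+W_oG),\label{right}\\
(I+W_oG)(I-Wg)=(I-W_eg)-W_o(I-gW_e)^{-1}S.\label{left}
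\end{gather}
By \eqref{S}, $W_o(I-gW_e)^{-1}S$ is compact and norm continuous on $\cD$. So there is an orthogonal projection $\Pi$ of finite rank with $\|(I-\Pi)\mathcal C(k)\|\le1/2$ for all $k$. Define in $\cO$
$$X=\bigl(I-(I-\Pi)\mathcal C\bigr)^{-1}(I-\Pi),\qquad B=B_0X,\qquad Q=\Pi+\Pi\,\mathcal CX .$$
Then $Q(k)$ is a projection onto $\Pi Z$, and \eqref{right} gives $(I-Wg)B=I-Q$.

{\em Step 2: sources outside $J$.} Let $Y=Z\oplus C_c^\infty(\R^d\times(J'\setminus J))$ and
$$A(k)(u,f)=(I-Wg(k))u-f .$$
We show that $A(k)Y$ is dense in $Z$ for each $k\in\cD$. This is clear for $k=\infty$. For finite $k$, let $\nu$ be orthogonal to $A(k)Y$. Then $\nu=0$ for $t\notin J$, and $\nu=g(k)^*W\nu$. Hence, for almost every $\xi$, the function $u(t)=U'(-t)\hat\nu(\xi,t)$ is in $H^1$, is supported in $J$, and satisfies
$$iu_t-\bar\omega_\xi u=U'(-t)\widehat{W\nu}(\xi,t).$$
For such $u$, any $z\in\mathbb C$ and any $\lambda>0$, there is the standard Carleman inequality
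$$\lambda\int e^{\lambda t^2}\|u\|^2dt\le\int e^{\lambda t^2}\|u_t+zu\|^2dt .$$
To check it, put $v=e^{\lambda t^2/2+it\,{\rm Im}\,z}u$. The right side equals $\int\|v_t+({\rm Re}\,z-\lambda t)v\|^2dt$, and the cross term in this square is $\lambda\int\|v\|^2dt$. Taking $z=i\bar\omega_\xi$ and integrating in $\xi$, we get
$$\lambda\|e^{\lambda t^2/2}\nu\|^2\le\|W\|_\infty^2\|e^{\lambda t^2/2}\nu\|^2 .$$
For large $\lambda$ this forces $\nu=0$.

{\em Step 3: a holomorphic choice.} We follow the principle that pointwise right inverses can be replaced by a holomorphic one [19]. By Step 2, $Q(k)A(k)Y=\Pi Z$ for every $k$. Since $\cD$ is compact, there are $y_1,\dots,y_n\in Y$ such that the vectors $Q(k)A(k)y_j$ span $\Pi Z$ for every $k$. The maximal minors $\delta_l$ of the matrix formed by these vectors lie in the disc algebra and have no common zero. Hence $\sum_l a_l\delta_l=1$ for some $a_l$ in the disc algebra [20, Theorem 18.18].

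Cramer's rule now gives $\mathcal N\in\cO$, mapping $\Pi Z$ into the span of the $y_j$, with $QA\mathcal N=I$ on $\Pi Z$. Regard $B$ as a map into $Z\oplus0$. Then
$$A\bigl[B+(I-BA)\mathcal NQ\bigr]=I-Q+QA\mathcal NQ=I .$$
Let $R$ be the first component of the operator in brackets, and let $E$ be the span of the second components of the $y_j$. This proves \eqref{R}.

\paragraph{The transformation operator.}
Let $W_\pm$ be the functions $P_\pm W$, and write $W_\pm=\int w_\pm(x_1,\eta,t)e^{i\eta\cdot x'}d\eta$ (there is no integration for $d=1$). Put $w_*(x_1,t)=\sup_{x'}|W|$. By the Cauchy--Schwarz inequality,
$$\|w_*(\cdot,t)\|_{L^2}\le\sum_\pm\int\|w_\pm(\cdot,\eta,t)\|_{L^2}\,d\eta\le c\|W(t)\|_{H^\sigma}.$$
So $\Lambda\varphi=WU'(t)\varphi$ defines a bounded operator from $L^2(\R^{d-1})$ to $Z$. It is compact, by \eqref{sm} and approximation of $W$ in $C(\overline{J'};H^\sigma)$ by sums of products. Set
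\begin{equation}\label{mu}
h_0(k)=Wg(k)\Lambda,\qquad \mu(k)=g(k)\Lambda+g(k)R(k)h_0(k).
\end{equation}
For real $k$, formula \eqref{g} gives
$$\|(h_0(k)\varphi)(t)\|\le\|\varphi\|\sum_\pm\int_{J'}ds\int d\eta\,
\bigl\|w_*(\cdot,t)\,[e^{i(t-s)\partial_1^2}w_\pm(\cdot,\eta,s)](\cdot-2k(t-s))\bigr\|_{L^2(\R)} .$$
The norm of the integrand in $L^2(dk)$ equals $(2|t-s|)^{-1/2}\|w_*(\cdot,t)\|\,\|w_\pm(\cdot,\eta,s)\|$. By Minkowski's inequality,
\begin{equation}\label{h0}
\int_\R\|h_0(k)\|^2dk<\infty .
\end{equation}

Let $\mu(k,t):L^2(\R^{d-1})\to L^2(\R^d)$ be the value of $\mu(k)$ at time $t$. For $\hat\varphi$ continuous and compactly supported in $k$, define
\begin{equation}\label{K}
K(t)\varphi=(2\pi)^{-1/2}\int_\R e^{ikx_1}\mu(k,t)U'(-t)\hat\varphi(k)\,dk .
\end{equation}
By \eqref{R}, $Rh_0=W\mu$ for $t\in J$, and so $(i\partial_t+\Delta+2ik\partial_1)\mu=\Lambda+W\mu$ there. It follows that $(I+K(t))U_0(t)\varphi$ is a solution of \eqref{se} in $C(J;L^2)$, which is \eqref{int}. It remains to show that the two parts $K_1,K_2$ of $K$, coming from the two terms of $\mu$, extend to Volterra operators.

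The first part is
$$K_1(t)=-i\sum_\pm\int_{t_\pm}^tU_0(t-s)W_\pm(s)U_0(s-t)\,ds ,$$
which is compact by \eqref{sm}. The function $W_\pm(s)$ is an absolutely convergent integral of plane waves $e^{i\zeta\cdot x}$ with $\pm\zeta_1>0$. Up to multiplication by a phase function, $U_0(t-s)e^{i\zeta\cdot x}U_0(s-t)$ is the shift by $2(t-s)\zeta$. Since $(t-s)\zeta_1\ge0$ in both terms, $K_1(t)$ is triangular.

For the second term $\mu_2$ of $\mu$, the operator $\mu_2(k,t)$ is compact and norm continuous in $k$. Its norm is square integrable by \eqref{h0}. So $K_2(t)$ is bounded and compact. Let $\varphi$ be supported in $x_1\ge a$ and $\chi$ in $x_1\le a$. Then $\sqrt{2\pi}\,\langle\chi,K_2(t)\varphi\rangle$ is the integral over $\R$ of
$$k\mapsto\bigl\langle\chi,\ e^{ik(x_1-a)}\mu_2(k,t)U'(-t)\,e^{ika}\hat\varphi(k)\bigr\rangle .$$
(Scalar products are linear in the second factor.) Here $e^{ika}\hat\varphi(k)$ is in the Hardy class $H^2$ of the lower half-plane. The other factors are bounded and holomorphic there, the exponential being restricted to $x_1\le a$. An $H^2$ function that is integrable on $\R$ has integral zero. Hence $K_2(t)$ is triangular.

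\paragraph{Smoothness for $d=1$.}
Let $p=-i\partial_x$. Denote by $\cW$ the space of real functions
$$W=|p|^{1/2}w,\qquad w\in\bigcap_mH^m(\R\times J),$$
with the topology given by the Sobolev norms of $w$. Convergence in $\cW$ implies uniform convergence of all derivatives. The space contains every real $W\in C^\infty(J;\mathcal S(\R))$ with $\int W\,dx\equiv0$.

Let $W\in\cW$, and choose its extension by extending $w$ smoothly with compact time support in $J'$. Now $\Lambda=W$, and $\mu=\mu(x,t,k)$ is a function. We show that
\begin{equation}\label{reg}
\int_\R\|\mu(k)\|^2_{H^m(\R\times J')}\,dk<\infty\qquad\text{for all }m .
\end{equation}
On functions with compact time support in $J'$ we may replace $t_\pm$ by $\mp\infty$ in \eqref{g}. So $g(k)$ commutes with derivatives and small shifts in $x$ and $t$. Plancherel's theorem in $s$ gives, as in [10],
$$\int_\R|\widehat{g(k)W}(\xi,t)|^2dk\le\frac{\pi}{|\xi|}\int|\hat W(\xi,s)|^2ds .$$
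Applied to the derivatives of $W$, this proves the bound \eqref{reg} for $g(k)W$, and then for $h_0$.

Put $h=Rh_0$ and $h_1=(I-Wg)h$. Since $h_1-h_0$ lies in $E$ and has norm at most $c\|h_0\|$, the bound holds for $h_1$ too. Also, $h=h_1+Wgh$ has its time support in a fixed compact subset of $J'$.

From \eqref{left} we get $\|u\|\le c\|(I-Wg)u\|+c\|Su\|$. By \eqref{S} there is an orthogonal projection $\Pi'$ of finite rank, with range in $C_c^\infty$, such that $c\|S(k)(I-\Pi')\|\le1/2$ for all $k$. Therefore
$$\|u\|\le c'\bigl(\|(I-Wg(k))u\|+\|\Pi'u\|\bigr).$$
Apply this to the difference quotients of the derivatives of $h$ of order $m-1$. The commutator with $Wg$ only differentiates $W$, and in the last term the derivatives can be moved onto $\Pi'$. By induction,
$$\|h\|_{H^m}\le c_m(\|h_1\|_{H^m}+\|h\|_{H^{m-1}})$$
uniformly in real $k$, and \eqref{reg} follows.

By \eqref{K}, $\|K(t)\|_\HS^2=(2\pi)^{-1}\iint|\mu|^2dx\,dk$, where HS stands for Hilbert--Schmidt. Conjugation of $K(t)$ by $e^{iap}$ shifts $\mu$ in $x$. We have therefore proved the following.

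\begin{theorem}
Let $d\ge1$ and $\sigma>d/2$. Every real $W\in C(J;H^\sigma(\R^d))$ has a transformation operator $T(t)=I+K(t)$. If $d=1$ and $W\in\cW$, it can be chosen so that $e^{iap}K(t)e^{-iap}$ is a $C^\infty$ function of $(a,t)\in\R\times J$ with values in the Hilbert--Schmidt operators.
\end{theorem}

The Lax representation follows at once. The commuting operators $L_j(t)=T(t)(-i\partial_j)T(t)^{-1}$ satisfy $L_j(t)=U(t)L_j(0)U(t)^{-1}$, which is the integrated form of
\begin{equation}
\partial_tL_j=-i\,[-\Delta+W,\,L_j].
\end{equation}
Any operator can be transported by $U(t)$; the content of the theorem is that $L_j$ keeps its triangular form throughout $J$. For $W\in\cW$ we get $L=p-[p,K]T^{-1}$, the momentum plus a Hilbert--Schmidt Volterra operator. The corresponding wave functions $e^{ikx-ik^2t}(1+\mu)$ solve \eqref{se} for $t\in J$ and have no poles in ${\rm Im}\,k<0$.

\paragraph{The evolution operator at the final time.}
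We first observe a convexity property of the free Heisenberg evolution. Let $V$ be a bounded operator and $V(t)=U_0(t)VU_0(-t)$. Write the kernel of $V$ in the variables $u=(x+y)/2$, $v=x-y$. Let the tempered distribution $a(\zeta,v)$ be its Fourier transform in $u\in\R^d$. For $V(t)$ the same construction gives $a(\zeta,v-2t\zeta)$. So $V(t)$ is triangular exactly when
$${\rm supp}\,a\subset\{v_1+2t\zeta_1\ge0\}.$$
If this holds for $t=0$ and $t=b$, it holds for all $t\in J$.

Now let $W_1,W_2$ have transformation operators $T_1,T_2$, and suppose that $U_1(b)=U_2(b)$. By \eqref{int},
$$T_1(t)^{-1}U_1(t)U_2(t)^{-1}T_2(t)=U_0(t)\,T_1(0)^{-1}T_2(0)\,U_0(-t).$$
The left side is triangular for $t=0$ and $t=b$, and hence for all $t\in J$. The right side differs from $I$ by a compact operator. So the unitary operator $U_1(t)U_2(t)^{-1}$ is $I$ plus a Volterra operator, and therefore equals $I$. The two equations thus have the same solutions, which gives the following.

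\begin{theorem}
Let $d\ge1$, $\sigma>d/2$, and let $W_1,W_2\in C([0,b];H^\sigma(\R^d))$ be real. If $U_1(b)=U_2(b)$, then $W_1=W_2$.
\end{theorem}

\section{Darboux Transformation and Completeness of Exact Solutions.}

From now on $d=1$. We recall the binary DT [3]. Let $\psi=(\psi_1,\dots,\psi_n)$ be a row of smooth solutions of the free equation, and let $f$ be another such solution. The form
$$\{\psi,f\}=\psi^*f\,dx+i(\psi^*f_x-\psi_x^*f)\,dt$$
is closed. If $dM=\{\psi,\psi\}$, $dM_f=\{\psi,f\}$ and $\det M\ne0$, then
\begin{equation}\label{DT}
\Psi=f-\psi M^{-1}M_f\quad\text{solves \eqref{se} with}\quad W=-2\partial_x^2\ln\det M .
\end{equation}

Take $\psi_j=U_0(t)e_j$, where the $e_j$ are orthonormal and the $\hat e_j$ have compact support. Let $C$ be a Hermitian matrix with $I+C>0$, and put $\Omega=\int_{-\infty}^x\psi^*\psi\,dy$. Since $0\le\Omega\le I$, the function $\tau=\det(I+C\Omega)$ is positive on the whole plane. Diagonalize $C$, discard its zero eigenvalues and apply \eqref{DT} with $M=C^{-1}+\Omega$. We obtain a real nonsingular potential and its transformation operator:
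\begin{equation}\label{fin}
W=-2\partial_x^2\ln\tau,\qquad Tf=f-\psi\,(I+C\Omega)^{-1}C\int_{-\infty}^x\psi^*f\,dy .
\end{equation}
These depend only on the operator $F=\sum C_{ij}\,e_i\langle e_j,\cdot\rangle$. We call \eqref{fin} a {\em finite dressing}.

\paragraph{Infinite dressings.}
For a Hilbert--Schmidt operator $F$ put $F(t)=U_0(t)FU_0(-t)$ and $F_{x,t}=e^{ixp}F(t)e^{-ixp}$. Let $\cA$ consist of those $F$ for which $F_{x,t}$ is $C^\infty$ in the Hilbert--Schmidt norm. In terms of the momentum kernel $\hat F(k,l)$, this means that all the norms
$$\|F\|_m^2=\iint(1+|k-l|+|k^2-l^2|)^{2m}|\hat F(k,l)|^2dk\,dl$$
are finite. Let $\cA_+$ be the set of $F\in\cA$ with $F=F^*$ and $I+F>0$. We extend \eqref{fin} continuously to $\cA_+$.

The kernel of $K=T-I$ in \eqref{fin} satisfies the Gelfand--Levitan--Marchenko equation of [8,9]:
\begin{equation}\label{GLM}
K(t;x,y)+F(t;x,y)+\int_{-\infty}^xK(t;x,z)F(t;z,y)\,dz=0,\qquad y<x .
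\end{equation}
Let $\theta$ be the projection onto $L^2(-\infty,0)$, and let $r(x,t)=F(t;x+\cdot,x)\in L^2(\R)$. For every $F\in\cA_+$ the unique solution of \eqref{GLM} is
\begin{equation}\label{kappa}
\overline{K(t;x,x+\cdot)}=\kappa(x,t):=-(I+\theta F_{x,t}\theta)^{-1}\theta\,r(x,t).
\end{equation}
The derivatives of $r$ of order $m$ in $(x,t)$ have norm at most $\|F\|_m$ in $L^2(\R_x;L^2)$, for every $t$. By the Sobolev inequality they are also bounded in $x$. The inverse in \eqref{kappa} has norm at most $\|(I+F)^{-1}\|$, and the derivatives of $F_{x,t}$ of order $m$ have norm at most $\|F\|_m$. By the Leibniz rule and the resolvent identity, all derivatives of $\kappa$ and of $\langle\kappa,r\rangle$ belong to $L_t^\infty L^2_x$ and depend continuously on $F\in\cA_+$.

For a finite dressing, \eqref{fin} and \eqref{GLM} give $\partial_x\ln\tau=-K(t;x,x)=\rho+\langle\kappa,r\rangle$, where
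$$\rho(x,t)=F(t;x,x)=\frac1{2\pi}\iint e^{i(k-l)x-i(k^2-l^2)t}\hat F(k,l)\,dk\,dl .$$
The map $(k,l)\mapsto(k-l,k^2-l^2)$ has Jacobian $2|k-l|$. Plancherel's theorem therefore gives the known identity $\||p|^{1/2}\rho\|^2_{L^2(\R^2)}=\frac12\|F\|_\HS^2$, and likewise for derivatives. So the same Fourier integral defines $\partial_x\rho$ as a continuous linear function of $F=F^*\in\cA$ with values in $\cW$. Consequently
\begin{equation}\label{WF}
W_F=-2\partial_x\rho-2\partial_x\langle\kappa,r\rangle,\qquad T_F(t)=I+K(t)
\end{equation}
depend continuously on $F\in\cA_+$. The first is continuous in the norms of $\cW$, and the second in the Hilbert--Schmidt norm, uniformly in $t$.

Every $F\in\cA_+$ is a limit of finite dressings built from one fixed family of wave packets,
\begin{equation}\label{seed}
\psi_j^{(N)}(x,t)=\sqrt{\frac N{2\pi}}\int_{j/N}^{(j+1)/N}e^{ikx-ik^2t}dk,\qquad -N^2\le j<N^2 .
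\end{equation}
They are orthonormal. Let $C_N$ be the matrix of $F$ in these packets at $t=0$, so that $I+C_N>0$. Let $F_N$, $\Omega_N$, $T_N$ be the corresponding objects.

The kernel $\hat F_N$ is obtained by averaging $\hat F$ over the squares of side $1/N$ that tile $[-N,N)^2$, and it vanishes outside. On each square the weight $1+|k-l|+|k^2-l^2|$ varies by at most $6$. Hence $\|F_N\|_m\le7^m\|F\|_m$. Clearly $\|F_N-F\|_m\to0$ when $\hat F$ is continuous with compact support, and by density this holds for all $F\in\cA$. Passing to the limit, we see that $W_F$ is real and that $T_F$ satisfies \eqref{int} for $W_F$.

\paragraph{Every potential is reached.}
Equation \eqref{GLM} says that the kernel of $T_F(t)(I+F(t))-I$ vanishes for $y<x$. The same is then true of $T_F(t)(I+F(t))T_F(t)^*-I$. This operator is self-adjoint and Hilbert--Schmidt, so it is zero. Thus
\begin{equation}\label{fac}
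T_F(t)^*T_F(t)=(I+F(t))^{-1}.
\end{equation}
Let $W\in\cW$, take the smooth $T$ of Theorem 1, and set $F=(T(0)^*T(0))^{-1}-I$. By \eqref{int} and the unitarity of $U(t)$,
$$I+F(t)=(T(t)^*T(t))^{-1},\qquad t\in J.$$
So $F_{x,t}$ is smooth for $t\in J$, and by the group property for all $t$. Hence $F\in\cA_+$. By \eqref{fac}, $T(t)T_F(t)^{-1}$ is unitary. It is also $I$ plus a Volterra operator, so $T=T_F$ on $J$. Then $W$ and $W_F$ have the same evolution operator, and they coincide. We arrive at the following statement.

\begin{theorem}
For every $F\in\cA_+$ the limit
\begin{equation}\label{main}
W_F=-2\lim_{N\to\infty}\partial_x^2\ln\det\bigl(I+C_N\Omega_N(x,t)\bigr)
\end{equation}
exists in $\cW$, and all the determinants are positive on $\R^2$. The evolution operator of $W_F$ is
$$U(t)=\lim_{N\to\infty}T_N(t)U_0(t)T_N(0)^{-1},$$
where the error tends to zero in the Hilbert--Schmidt norm, uniformly on $J$. A function on $\R\times J$ has the form \eqref{main} if and only if it belongs to $\cW$.
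\end{theorem}

We give two applications.

\medskip
a). {\em Potentials outside $\cW$.} Let $W\in C_c^\infty(\R\times J)$ be real, and take a real $\chi\in C_c^\infty(\R)$ with $\int\chi=1$. Then $W-\varepsilon\chi(\varepsilon x)\int W\,dx$ belongs to $\cW$ and tends uniformly to $W$ as $\varepsilon\to0$. Hence every real continuous potential on $\R\times J$ that vanishes at infinity is a uniform limit of finite dressings. By Duhamel's formula their explicit evolution operators converge to its evolution operator in norm.

Next let $W$ be any smooth real function on the plane, for example an anharmonic oscillator with variable coefficients. Let $\cQ=[-a,a]\times J$. We can cut $W$ off outside $\cQ$ and correct its mean there. So on $\cQ$ it is given exactly by \eqref{main}.

\medskip
b). {\em Rational potentials.} Let $\mathcal P_\pm$ be the span of the free solutions $\partial_k^je^{ikx-ik^2t}$, $j\ge0$, taken at $k=\mp i$. Its elements are polynomials multiplied by $e^{\pm x+it}$. We show that on $\cQ$ every finite dressing can be approximated by a nonsingular DT built from such solutions.

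The function $k\mapsto e^{ikx-ik^2t}$ is holomorphic for ${\rm Im}\,k<0$ with values in $H^m((-\infty,a)\times J)$. Its Taylor coefficients at $-i$ lie in $\mathcal P_+$, so all its values lie in the closure of $\mathcal P_+$. Let $\hat e\in L^2$ have compact support. Then the integral
$$(2\pi)^{-1/2}\int\hat e(k)\,e^{i(k-i\varepsilon)x-i(k-i\varepsilon)^2t}dk$$
lies in this closure, and so does its limit $U_0(t)e$ as $\varepsilon\downarrow0$. The same holds for $\mathcal P_-$ on $(-a,\infty)\times J$.

Take a finite dressing with $C={\rm diag}(c_j)$, $c_j\ne0$, and split $\psi=(\psi_+,\psi_-)$ according to the sign of $c_j$. Put $d_j=1/c_j$ if $c_j>0$ and $d_j=-1-1/c_j$ if $-1<c_j<0$. All $d_j$ are positive, and the diagonal blocks of $M=C^{-1}+\Omega$ are
$$M_{++}={\rm diag}(d_j)+\int_{-\infty}^x\psi_+^*\psi_+,\qquad
M_{--}=-{\rm diag}(d_j)-\int_x^\infty\psi_-^*\psi_- .$$
To absorb the constants, replace each $\psi_j$ in $\psi_\pm$ by
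$$\psi_j^\ell(x,t)=\psi_j(x,t)+\sqrt{d_j}\,\psi_j(x\pm\ell,t).$$
As $\ell\to\infty$, $\psi^\ell\to\psi$ in $C^\infty(\cQ)$. The shifted packets are orthonormal and tend weakly to zero. Hence at $t=0$
$$\int_{-\infty}^0(\psi_+^\ell)^*\psi_+^\ell\to M_{++}(0,0),\qquad
-\int_0^\infty(\psi_-^\ell)^*\psi_-^\ell\to M_{--}(0,0).$$

Fix a large $\ell$. Approximate $\psi_\pm^\ell$ in $H^m$ of the corresponding half-strip by a row $\chi_\pm$ with entries in $\mathcal P_\pm$. Define a Hermitian matrix $\tilde M$ by
$$\tilde M_{++}=\int_{-\infty}^x\chi_+^*\chi_+,\qquad
\tilde M_{--}=-\int_x^\infty\chi_-^*\chi_-,\qquad
\tilde M_{+-}=M_{+-}(0,0)+\int_{(0,0)}^{(x,t)}\{\chi_+,\chi_-\}.$$
Then $d\tilde M=\{\chi,\chi\}$, and $\tilde M(0,0)$ is close to $M(0,0)$. Since $m$ is arbitrary, $\tilde M$ can be made close to $M$ on $\cQ$ with any given number of derivatives. The same then holds for the potentials \eqref{DT}.

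The block $\tilde M_{+-}$ is polynomial, and $\tilde M_{\pm\pm}$ is $e^{\pm2x}$ times a polynomial matrix. So $\det\tilde M$ is a real polynomial times a power of $e^{2x}$, and this power does not affect the potential.

It remains to see that $\det\tilde M$ has no zeros in the plane. The entries of each row $\chi_\pm$ are linearly independent, because $\tilde M_{\pm\pm}(0,0)$ is close to a definite matrix. A nonzero element of $\mathcal P_\pm$ cannot vanish on a half-line at any time: it would vanish for all $x$ at that time, and by the equation so would all its time derivatives. Hence $\tilde M_{++}>0$ and $\tilde M_{--}<0$ everywhere. The Schur complement $\tilde M_{--}-\tilde M_{+-}^*\tilde M_{++}^{-1}\tilde M_{+-}$ is then negative definite, and $\det\tilde M\neq0$.

For a plane wave $f$ we take in \eqref{DT} the primitives $\int_{-\infty}^x\chi_+^*f$ and $-\int_x^\infty\chi_-^*f$, and the factors $e^{\pm x+it}$ cancel. Any compact set lies in a rectangle $\cQ$ after a shift of time. Together with a), this proves the following.

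\begin{theorem}
Every real $W\in C^\infty(\R^2)$ is a limit, locally uniformly with all derivatives, of potentials $-2\partial_x^2\ln\tau$ obtained from zero by the binary DT, where $\tau(x,t)$ is a polynomial positive on $\R^2$. For each of these potentials and each real $k$, formula \eqref{DT} gives a solution equal to $e^{ikx-ik^2t}$ times a nonsingular rational function.
\end{theorem}

The simplest nonzero member of the family comes from $\chi=(x+2it)e^{x+it}$. It is the lump with $\tau=(x-\frac12)^2+4t^2+\frac14$.

We end this section by showing that $J$ must be finite in Theorem 3. Fix $F\in\cA_+$. By \eqref{kappa},
$$\|1_{|x|<a}K(t)\|_\HS\le\|(I+F)^{-1}\|\;\|1_{|x|<a}U_0(t)F\|_\HS\to0\qquad(t\to\infty).$$
So every solution $T_F(t)U_0(t)\varphi$ leaves each bounded interval. But a nonzero real stationary potential in $C_c^\infty(\R)$ with zero mean has a bound state [21]. Such a potential has the form \eqref{main} on every finite interval, and no single $F$ serves for all $t\ge0$.

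\section{Conclusion.}

On a finite time interval the poles of the Jost solutions do not obstruct dressing. Every potential of the class considered is connected with the free equation by a triangular operator, and in one dimension the binary DT reaches the whole space $\cW$.

Some questions remain. The construction of $R$ uses compactness, so it gives no explicit bound for $T$ in terms of $W$ and $b$, and no rate of convergence in \eqref{main}. Such a bound would be the natural route to a stability estimate in Theorem 2. Theorems 3 and 4 are one-dimensional, and we do not know which explicit potentials should replace \eqref{fin} for $d\ge2$.

\end{document}
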